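\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short proof of the commutator theorem for\\
discrete pseudo-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faou and Gr\'ebert proved that orders add when two pseudo-differential
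matrices are multiplied, and that the commutator is of one order less. For
periodic matrices their bounds do not depend on the period. We give a short
proof of this theorem. An exact identity writes the commutator as a sum of
terms of the same form as those making up the product, so that one pointwise
estimate yields both statements, for infinite and periodic matrices at once.
The proof is self-contained and gives explicit semi-norm bounds. As an
application we recover their local error bounds for the Lie and Strang
splittings.
\end{abstract}

\tableofcontents

\section{Introduction}

Much of the use of pseudo-differential operators rests on two rules
\cite{Hor}: if $A$ and $B$ have orders $r_1$ and $r_2$, then $AB$ has order
$r_1+r_2$ and $[A,B]$ has order $r_1+r_2-1$. The second rule also matters in
numerical analysis, since commutators govern the error of splitting schemes
\cite{JL}. There one needs it for the matrices produced by a space
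discretization, with constants that stay bounded as the grid is refined.

Chodosh \cite{Cho1,Cho2} described the Fourier matrices of pseudo-differential
operators on the torus by their decay away from the diagonal and their finite
differences along it. For these infinite matrices the two rules can therefore
be imported from the symbolic calculus on the torus (see \cite{RT}). Faou and
Gr\'ebert \cite{FG} introduced the corresponding class of $K$-periodic
matrices. Their main theorem \cite[Propositions 2.3 and 3.5]{FG} says that both
rules hold in both classes, {\em uniformly in} $K$. Their proof, the only one we
know for the periodic case, estimates the entries of a product, then estimates
the entries of a commutator by a separate and longer argument, and finally
reaches higher differences through Leibniz rules for products and for brackets.

\medskip

We show that the commutator needs no estimate of its own. Let $A_p$ be the
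$p$-th diagonal of $A$, and let $T_u$ translate a matrix by $u$ along its
diagonals. Then
\begin{equation}\label{key}
AB=\sum_p A_pB,\qquad
[A,B]=\sum_p A_p\,(B-T_{-p}B)-\sum_p B_p\,(A-T_{-p}A).
\end{equation}
The matrix $B-T_{-p}B$ is a sum of $|p|$ translates of first differences of
$B$, and these have order $r_2-1$ by definition. So everything reduces to
bounding $A_p\,T_uB$, each entry of which is a single product of two numbers.
This is Lemma \ref{one}, and the main result, Theorem \ref{main}, follows by
summing over $p$. The argument does not distinguish $\Z^d$ from $(\Z/K\Z)^d$,
which gives the periodic statement of Section \ref{per}. In Section \ref{split}
we deduce the splitting error bounds of \cite[Theorem 4.1]{FG}.

The hypotheses, the orders and the uniformity in $K$ are those of \cite{FG}.
The semi-norms on the right of our estimates differ from those displayed in
\cite[Propositions 2.3 and 3.5]{FG}, because the displayed inequalities need a
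correction. Remark \ref{indices} gives counterexamples, and checks that our
bounds contain those of the underlying lemmas of \cite{FG}.

\medskip

The ingredients are not new. Splitting a matrix into diagonals is standard for
algebras with off-diagonal decay, see for instance \cite{GK}. Our treatment of
the product is a matrix version of the proof of the composition theorem by
L\'evy, Neira Jim\'enez and Paycha \cite[Section 3.2]{LNP}, who sum over the
Fourier modes of a symbol on $\Z^d$. The cancellation in \eqref{key} is the
classical fact that scalar symbols commute. The change of index behind it and
the telescoping sum both occur in \cite[Lemma 2.6]{FG}, where they produce an
inequality between absolute values. Our simplification is to arrange them into
the exact matrix identity \eqref{key}, to which the estimate for products
applies as it stands, with any number of differences.

\medskip

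Notations: $\N=\{0,1,2,\dots\}$, and $e_1,\dots,e_d$ is the canonical basis of
$\Z^d$. In Sections \ref{class} and \ref{per}, $x\lesssim y$ means $x\le Cy$,
where $C$ depends only on $d$, the orders and the multi-index $\alpha$. It never
depends on $K$.

\section{Pseudo-differential matrices}\label{class}

Let $G$ be either $\Z^d$ or $\Z_K^d=(\Z/K\Z)^d$. On $\Z^d$ put
$|m|=|m_1|+\dots+|m_d|$. On $\Z_K^d$ let $|m|$ be the least length of a
representative of $m$; this is the quantity written $[m]$ in \cite{FG}. In both
cases $|-m|=|m|$ and $|m+n|\le|m|+|n|$. We use the weights $\jb{m}=1+|m|$ on $G$
and $\jb{m;n}=1+|m|+|n|$ on $G\times G$. If $z,z'$ both lie in $G$, or both in
$G\times G$, then $\jb{z}\le\jb{z'}\jb{z-z'}$. As $z$ and $z'$ can be exchanged,
we get Peetre's inequality
\begin{equation}\label{peetre}
\jb{z}^r\le\jb{z'}^r\,\jb{z-z'}^{|r|},\qquad r\in\R.
\end{equation}
Choosing shortest representatives, we also see that
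\begin{equation}\label{cd}
\sum_{p\in G}\jb{p}^{-d-1}\le c_d:=\sum_{p\in\Z^d}\jb{p}^{-d-1}<\infty .
\end{equation}

A matrix is a map $A:G\times G\to\C$. Its $p$-th diagonal $A_p$ is the matrix
that agrees with $A$ at the entries $(m,m+p)$ and vanishes elsewhere. We set
\[
(T_uA)(m,n)=A(m+u,n+u),\qquad \Delta_j^{\pm}=T_{\pm e_j}-\mathrm{Id}.
\]
For $\alpha\in\Z^d$, let $\Delta^\alpha$ be the product of the commuting
operators $(\Delta_j^{\pm})^{|\alpha_j|}$, the sign being that of $\alpha_j$.

\begin{definition}[\cite{Cho1,FG}]
Let $r\in\R$. The class $\Ac_r$ consists of the matrices for which the
semi-norms
\[
\|A\|_{\alpha,N,r}=\sup_{m,n\in G}\
|(\Delta^\alpha A)(m,n)|\,\jb{m;n}^{|\alpha|-r}\,\jb{m-n}^N
\]
are finite for all $\alpha\in\Z^d$ and $N\ge0$.
\end{definition}

The semi-norms increase with $N$, so allowing real $N$ changes neither the class
nor its topology. When $G$ is finite every matrix is in $\Ac_r$, and the content
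of the statements below lies in the constants.

\subsection{Action on Sobolev spaces}

For $s\in\R$, let $h^s$ be the space of sequences with
$\|x\|_s^2=\sum_{m\in G}\jb{m}^{2s}|x_m|^2<\infty$. Matrices act by
$(Ax)_m=\sum_nA(m,n)x_n$. The next lemma is \cite[Lemmas 2.2 and 3.6]{FG}; we
use it only in Section \ref{split}.

\begin{lemma}\label{op}
For $r,s\in\R$, $A\in\Ac_r$ and $x\in h^s$,
\[
\|Ax\|_{s-r}\le 2^{|r|}c_d\,\|A\|_{0,|r|+|s|+d+1,r}\,\|x\|_s .
\]
\end{lemma}

\begin{proof}
We have $(A_px)_m=A(m,m+p)\,x_{m+p}$, and by \eqref{peetre}
\[
\jb{m}^{s-r}\jb{m;m+p}^r\le 2^{|r|}\jb{m}^s\jb{p}^{|r|}
\le 2^{|r|}\jb{m+p}^s\jb{p}^{|r|+|s|}.
\]
Thus $\|A_px\|_{s-r}\le2^{|r|}\jb{p}^{-d-1}\|A\|_{0,|r|+|s|+d+1,r}\|x\|_s$. Sum
over $p$ using \eqref{cd}.
\end{proof}

\subsection{Products and commutators}

Let $(AB)(m,n)=\sum_{k\in G}A(m,k)B(k,n)$ and $[A,B]=AB-BA$. Both will be
controlled by the finite sums
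\[
Q^{r_1,r_2}_{\alpha,M}(A,B)=
\sum_{\substack{\beta+\gamma=\alpha\\ |\beta|+|\gamma|=|\alpha|}}
\|A\|_{\beta,\,M+|r_2|+|\gamma|,\,r_1}\ \|B\|_{\gamma,\,M+|r_1|+|\beta|,\,r_2},
\]
which are unchanged when $(A,r_1)$ and $(B,r_2)$ are exchanged. We write
$\alpha^{(j)}=\alpha+e_j$ if $\alpha_j\ge0$, and $\alpha^{(j)}=\alpha-e_j$
otherwise.

\begin{theorem}\label{main}
Let $r_1,r_2\in\R$, $A\in\Ac_{r_1}$ and $B\in\Ac_{r_2}$. For all $\alpha\in\Z^d$
and $N\ge0$,
\begin{align}
\|AB\|_{\alpha,N,r_1+r_2}&\le C\,Q^{r_1,r_2}_{\alpha,N+d}(A,B),\label{prod}\\
\|[A,B]\|_{\alpha,N,r_1+r_2-1}&\le
C\sum_{j=1}^dQ^{r_1,r_2}_{\alpha^{(j)},N+d+1}(A,B),\label{com}
\end{align}
where $C$ depends only on $d,\alpha,r_1,r_2$. In particular:
\begin{itemize}
\item[(i)] the product is continuous from $\Ac_{r_1}\times\Ac_{r_2}$ to
$\Ac_{r_1+r_2}$;
\item[(ii)] the commutator is continuous from $\Ac_{r_1}\times\Ac_{r_2}$ to
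$\Ac_{r_1+r_2-1}$.
\end{itemize}
\end{theorem}

Both bounds come from the following estimate.

\begin{lemma}\label{one}
Let $\alpha\in\N^d$ and $M\ge0$, and let $A,B$ be matrices with
$Q^{r_1,r_2}_{\alpha,M}(A,B)<\infty$. Let $m,n,p,u\in G$ with $|u|\le|p|$, and
put $q=n-m-p$. Then
\[
|\Delta^\alpha(A_p\,T_uB)(m,n)|\lesssim
Q^{r_1,r_2}_{\alpha,M}(A,B)\,
\frac{\jb{m;n}^{r_1+r_2-|\alpha|}}{\jb{p}^M\jb{q}^M}.
\]
\end{lemma}

\begin{proof}
We have $(A_p\,T_uB)(m,n)=A(m,m+p)\,B(m+p+u,n+u)$. Iterating the rule
$\Delta_j^+(fg)=(\Delta_j^+f)(T_{e_j}g)+f\,\Delta_j^+g$ for pointwise products
gives
\[
\Delta^\alpha(A_p\,T_uB)(m,n)=
\sum_{\substack{\beta+\gamma=\alpha\\ \beta,\gamma\in\N^d}}\binom{\alpha}{\beta}
(\Delta^\beta A)(m,m+p)\,(\Delta^\gamma B)(m+p+u+\beta,\,n+u+\beta).
\]
The first factor is evaluated on the diagonal $p$, at distance $|q|$ from
$(m,n)$. The second is evaluated on the diagonal $q$, at distance at most
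$3|p|+2|\alpha|$ from $(m,n)$. By \eqref{peetre}, their moduli are therefore
bounded, up to a constant, by
\begin{align*}
&\|A\|_{\beta,M+|r_2|+|\gamma|,r_1}\ \jb{p}^{-M-|r_2|-|\gamma|}\
\jb{m;n}^{r_1-|\beta|}\,\jb{q}^{|r_1|+|\beta|},\\
&\|B\|_{\gamma,M+|r_1|+|\beta|,r_2}\ \jb{q}^{-M-|r_1|-|\beta|}\
\jb{m;n}^{r_2-|\gamma|}\,\jb{p}^{|r_2|+|\gamma|},
\end{align*}
respectively. Multiply these two bounds and sum over $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Reflecting the $j$-th coordinate of $G$ preserves the weights and the matrix
product, and exchanges $\Delta_j^+$ with $\Delta_j^-$. So we may assume that
$\alpha\in\N^d$.

\medskip\noindent{\em The product.}
The inequality $\jb{p+q}\le\jb{p}\jb{q}$, Cauchy--Schwarz and \eqref{cd} give
\begin{equation}\label{sum}
\sum_{p+q=n-m}\big(\jb{p}\jb{q}\big)^{-N-d}
\le\jb{m-n}^{-N}\sum_{p\in G}\jb{p}^{-2d}\le c_d\,\jb{m-n}^{-N}.
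\end{equation}
Apply Lemma \ref{one}, with $u=0$ and $M=N+d$, to each term of
$AB=\sum_pA_pB$. By \eqref{sum} the series converges absolutely, entry by entry,
and \eqref{prod} holds.

\medskip\noindent{\em The commutator.}
In the same way, taking $u=-p$, the series
\[
\sum_p(A_p\,T_{-p}B)(m,n)=\sum_pA(m,m+p)\,B(m,n-p)
=\sum_{k+l=m+n}A(m,k)\,B(m,l)
\]
converges absolutely. It is symmetric in $A$ and $B$. Subtracting it from both
$AB$ and $BA$ gives
\begin{equation}\label{identity}
[A,B]=\sum_pA_p\,(B-T_{-p}B)-\sum_pB_p\,(A-T_{-p}A).
\end{equation}
By symmetry it suffices to treat the first sum. Telescoping along a shortest
path from $0$ to $-p$ with steps $\pm e_j$, we write $B-T_{-p}B$ as a sum of
$|p|$ terms $\pm T_u\Delta_j^+B$ with $|u|\le|p|$. To each of them we apply Lemma
\ref{one} for the pair $(A,\Delta_j^+B)$, with orders $(r_1,r_2-1)$ and
$M=N+d+1$. Since
$\|\Delta_j^+B\|_{\gamma,L,r_2-1}=\|B\|_{\gamma+e_j,L,r_2}$ for $\gamma\in\N^d$
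and $L\ge0$, and since $|r_2-1|\le|r_2|+1$, we have
\[
Q^{r_1,r_2-1}_{\alpha,M}(A,\Delta_j^+B)\le Q^{r_1,r_2}_{\alpha+e_j,M}(A,B).
\]
The additional factor $\jb{p}^{-1}$ provided by this choice of $M$ absorbs the
number $|p|$ of terms, and \eqref{sum} gives \eqref{com}.
\end{proof}

\begin{remark}\label{indices}
For $\alpha=0$, the bound \eqref{prod} is exactly \cite[Lemma 2.5]{FG}, and
\eqref{com} implies \cite[Lemma 2.6]{FG}: our decay indices are at most
$N+d+2+\max(|r_1|,|r_2|)$, against $2(N+|r_1|+|r_2|+d+1)$ there.

The inequalities displayed in \cite[Proposition 2.3]{FG} ask for more than these
lemmas provide, and fail as printed. Take $d=1$, $r_1=r_2=0$, $\alpha\ge0$ and
$n\to+\infty$. Let $E_{k,l}$ be the matrix units, and let $S_n$ have entries $1$
on its $n$-th diagonal and $0$ elsewhere.
\begin{itemize}
\item The printed product bound uses the decay index $N+1$ for every $\alpha$.
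For $A=E_{0,0}$ and $B=S_n$ its right side is $O(n^{N+1})$. But $AB=E_{0,n}$,
so $\|AB\|_{\alpha,N,0}\ge n^{N+\alpha}$. Hence the decay index must grow with
$\alpha$.
\item The printed commutator bound uses differences of order at most $\alpha$.
For $A=E_{n,n}$ and $B=S_1$ its right side is $O(n^\alpha)$, whatever the decay
indices. But $[A,B]=E_{n,n+1}-E_{n-1,n}$, and evaluation at $(n,n+1)$ gives
$\|[A,B]\|_{\alpha,N,-1}\ge n^{\alpha+1}$. Hence one more difference is needed.
\end{itemize}
The same examples work on $\Z_K$ for $K$ large compared with $n$. They concern
only the indices, and affect neither the continuity nor the uniformity asserted
in \cite{FG}.
\end{remark}

\section{Families of periodic matrices}\label{per}

Consider a family $A^\bullet=\{A^K\}_{K=2,4,\dots}$, where $A^K$ is a matrix on
$\Z_K^d$. It belongs to the class $\Ac_r^{\rm per}$ of
\cite[Definition 3.3]{FG} when all the semi-norms
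\[
\llbracket A^\bullet\rrbracket_{\alpha,N,r}=\sup_K\|A^K\|_{\alpha,N,r}
\]
are finite. Products and commutators are taken for each $K$ separately.

\begin{corollary}
Let $r_1,r_2\in\R$. The product and the commutator are continuous from
$\Ac^{\rm per}_{r_1}\times\Ac^{\rm per}_{r_2}$ to $\Ac^{\rm per}_{r_1+r_2}$ and
to $\Ac^{\rm per}_{r_1+r_2-1}$ respectively. They satisfy \eqref{prod} and
\eqref{com} with $\llbracket\cdot\rrbracket$ in place of $\|\cdot\|$.
\end{corollary}

\begin{proof}
The constant in Theorem \ref{main} does not depend on $K$. Take the supremum
over $K$.
\end{proof}

\begin{example}[{\cite[Section 3.2]{FG}}]
On the grid of mesh $h=2\pi/K$, the Fourier matrix of a one-sided difference
quotient in direction $j$ is diagonal, with entries $\pm(e^{\pm ihm_j}-1)/h$.
These are bounded by $|m|$. Their differences of order $k\ge1$ in direction $j$
are bounded by $h^{k-1}\lesssim\jb{m;m}^{1-k}$, and those in other directions
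vanish. So this family is in $\Ac_1^{\rm per}$.

Multiplication on the grid by a smooth periodic function $V$ has Fourier matrix
$\sum_k\hat V(k)$, where $k\in\Z^d$ runs over the representatives of $m-n$. This
matrix is constant along diagonals. Since $|k|\ge|m-n|$ for each such $k$, its
entries are bounded by $\jb{m-n}^{-N}\sum_{k\in\Z^d}\jb{k}^N|\hat V(k)|$. So this
family is in $\Ac_0^{\rm per}$. The corollary thus applies to every scheme built
from these two kinds of operators by sums and products.
\end{example}

\section{Application to splitting schemes}\label{split}

We return to $G=\Z^d$ or $\Z_K^d$, and consider the equation $\dot x=i(A+B)x$
with Hermitian matrices $A\in\Ac_r$ and $B\in\Ac_\rho$. As in
\cite[Section 4.1]{FG}, we assume that the flows exist and are stable in Sobolev
spaces. Precisely, for $X\in\{A,B,A+B\}$, $e^{itX}$ is a strongly continuous
group on $h^0$ whose generator agrees with $iX$ on $h^\infty=\bigcap_sh^s$, and
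there are $\tau_0>0$ and constants $M_s$ such that
\begin{equation}\label{stab}
\|e^{itX}x\|_s\le M_s\|x\|_s,\qquad s\ge0,\quad|t|\le\tau_0 .
\end{equation}

\begin{theorem}[{\cite[Theorem 4.1]{FG}}]\label{local}
Let $\rho\le r$ and $s\ge0$. For all $x\in h^0$ and $|\tau|\le\tau_0$,
\begin{align*}
\|e^{i\tau A}e^{i\tau B}x-e^{i\tau(A+B)}x\|_s
&\le C|\tau|^2\,\|x\|_{s+r+\rho-1},\\
\|e^{i\tau B/2}e^{i\tau A}e^{i\tau B/2}x-e^{i\tau(A+B)}x\|_s
&\le C|\tau|^3\,\|x\|_{s+2r+\rho-2}.
\end{align*}
The constant $C$ depends only on $d,s,r,\rho$ and on bounds for finitely many of
the constants in \eqref{stab} and of the semi-norms of $A$ and $B$. In
particular it is independent of $K$ for Hermitian families
$A^\bullet\in\Ac_r^{\rm per}$ and $B^\bullet\in\Ac_\rho^{\rm per}$ that satisfy
\eqref{stab} uniformly in $K$.
\end{theorem}

Given Theorem \ref{main}, this follows from the usual argument by Duhamel's
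formula, as in \cite{FG} or \cite{IK}. We use a parameter $\theta$ to treat the
two schemes together.

\begin{proof}
Since $X$ is Hermitian, $\|e^{itX}x\|_0^2$ has zero derivative for
$x\in h^\infty$. Hence $e^{itX}$ is unitary, with adjoint $e^{-itX}$, and
\eqref{stab} extends to $s<0$ by duality. By truncation of $x$ and Fatou's
lemma, it is enough to prove the theorem for $x\in h^\infty$. This space is
preserved by the flows and, by Lemma \ref{op}, by $A$ and $B$. For such $x$ the
second derivative $-e^{itX}X^2x$ of $e^{itX}x$ is locally bounded in every
$h^s$, so by Taylor's formula the orbit is differentiable in every $h^s$. This
justifies the differentiations below.

Put $a=iA$, $b=iB$ and $F(t)=e^{\theta tb}e^{ta}e^{(1-\theta)tb}$. Take
$(\theta,k)=(0,1)$ for the first bound and $(\theta,k)=(\frac12,2)$ for the
second. Differentiating $e^{(\tau-t)(a+b)}F(t)x$ in $t$ gives
\begin{equation}\label{duhamel}
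F(\tau)x-e^{\tau(a+b)}x=\int_0^\tau
e^{(\tau-t)(a+b)}e^{\theta tb}\,D(t)\,e^{ta}e^{(1-\theta)tb}x\,\dd t,
\end{equation}
where
\[
D(t)=a-e^{-\theta tb}ae^{\theta tb}+(1-\theta)\big(e^{ta}be^{-ta}-b\big).
\]
We have $D(0)=0$ and $D'(0)=(1-2\theta)[a,b]$. So in both cases the derivatives
of $D$ of order less than $k$ vanish at $0$. With $\ad_a=[a,\cdot\,]$,
\[
D^{(k)}(t)=-(-\theta)^ke^{-\theta tb}(\ad_b^ka)e^{\theta tb}
+(1-\theta)e^{ta}(\ad_a^kb)e^{-ta}.
\]
By Theorem \ref{main}, $\ad_a^kb$ has order $kr+\rho-k$, and $\ad_b^ka$ has order
$r+k\rho-k\le kr+\rho-k$. Lemma \ref{op}, the bound \eqref{stab} and Taylor's
formula now give
\[
\|D(t)y\|_s\le C|t|^k\,\|y\|_{s+kr+\rho-k},\qquad y\in h^\infty,\quad|t|\le\tau_0 .
\]
Inserting this in \eqref{duhamel} and using \eqref{stab} once more proves both
bounds.
\end{proof}

\begin{thebibliography}{Cho2}

\bibitem[Cho1]{Cho1}
O.~Chodosh, {\em Infinite matrix representations of classes of
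pseudo-differential operators}, honors thesis, Stanford University, 2010.

\bibitem[Cho2]{Cho2}
O.~Chodosh, {\em Infinite matrix representations of isotropic
pseudodifferential operators}, Methods Appl. Anal. 18 (2011); arXiv:1101.4459.

\bibitem[FG]{FG}
E.~Faou and B.~Gr\'ebert, {\em Discrete pseudo-differential operators and
applications to numerical schemes}, arXiv:2109.15186 (2021). Statement numbers
and comparisons refer to this version.

\bibitem[GK]{GK}
K.~Gr\"ochenig and A.~Klotz, {\em Noncommutative approximation: inverse-closed
subalgebras and off-diagonal decay of matrices}, Constr. Approx. 32 (2010);
arXiv:0904.0386.

\bibitem[H\"or]{Hor}
L.~H\"ormander, {\em The Analysis of Linear Partial Differential Operators III},
Springer, 1985.

\bibitem[IK]{IK}
A.~Iserles and K.~Kropielnicka, {\em An elementary approach to splittings of
unbounded operators}, arXiv:2401.06635 (2024).

\bibitem[JL]{JL}
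T.~Jahnke and C.~Lubich, {\em Error bounds for exponential operator
splittings}, BIT 40 (2000), 735--744.

\bibitem[LNP]{LNP}
C.~L\'evy, C.~Neira Jim\'enez and S.~Paycha, {\em The canonical trace and the
noncommutative residue on the noncommutative torus}, Trans. Amer. Math. Soc. 368
(2016); arXiv:1303.0241.

\bibitem[RT]{RT}
M.~Ruzhansky and V.~Turunen, {\em Quantization of pseudo-differential operators
on the torus}, J. Fourier Anal. Appl. 16 (2010); arXiv:0805.2892.

\end{thebibliography}

\end{document}
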